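\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defin}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\bdd}{\partial}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\F}{\mathbb{F}_3}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\mc}{\operatorname{mc}}

\begin{document}

\title[Bridge number and tunnel number are NP-hard]{Distance and
maximum cuts: bridge number and tunnel number are NP-hard}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Suppose $K$ is a knot in $S^3$, presented by a diagram. Let $b(K)$
and $t(K)$ denote its bridge number and its tunnel number.

\bigskip

{\bf Theorem:} It is NP-hard to compute $b(K)$, and it is NP-hard to
compute $t(K)$. Both statements remain true if $K$ is required to be
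hyperbolic and only an approximation within a factor of $1.008$ is
asked for.

\bigskip

Scharlemann (\cite{Sc}) showed that the Euler characteristic of a
surface limits how far it can reach in the curve complex, even when
the surface compresses. We use this principle to force a choice. A
Heegaard surface of small genus must pass a tangle of large distance
either from the inside out or from the outside in. If such tangles
are placed at the vertices of a graph, the choices form a cut of the
graph. Linking numbers in the double branched cover then show that
every uncut edge costs extra tunnels.
\end{abstract}

\maketitle

\section{Introduction}

Suppose $K \subset S^3$ is a knot with exterior $E(K)$. The bridge
number $b(K)$ is the least number of local maxima of a curve isotopic
to $K$. The tunnel number $t(K)$ is one less than the Heegaard genus
of $E(K)$. Always $t(K) \leq b(K) - 1$. For hyperbolic knots both
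numbers are computable, the first by work of Coward \cite{Co} and the
second by work of Lackenby \cite{La}. The question here is whether
either can be computed efficiently. We show:

\begin{itemize}
\item Given a diagram of a hyperbolic knot $K$ and an integer $N$, it
is NP-hard to decide whether $b(K) \leq N$, and NP-hard to decide
whether $t(K) \leq N$. It is also NP-hard to approximate either
invariant within a factor of $1.008$.
\end{itemize}

This follows from a topological statement. For a graph $\Gamma$, let
$\mc(\Gamma)$ be the size of a maximum cut, that is, the largest
number of edges that join vertices of different colors in a
two-coloring of the vertices.

\begin{itemize}
\item Suppose $\Gamma$ is a loopless Hamiltonian graph with $\ell$
edges, at least three vertices and all degrees even, and
$k \geq 1$. Then there is an explicit hyperbolic knot $K$, with a
diagram of size polynomial in $\ell$ and $k$, so that
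$$k\,(4\ell - \mc(\Gamma)) \;\leq\; t(K) \;<\; b(K) \;\leq\;
(k+3)(4\ell - \mc(\Gamma)).$$
\end{itemize}

A number of problems in $3$-manifold topology are known to be
NP-hard. Among them are the genus of a knot in an arbitrary
$3$-manifold \cite{AHT}, several problems about diagrams, sublinks
and unlinking (\cite{MRST}, \cite{KT}), and the crossing number of a
link \cite{MSS}. To our knowledge no such result was known for bridge
number or for tunnel number, even allowing links.

The closest earlier work is the theorem of Bachman, Derby-Talbot and
Sedgwick \cite{BDS} that computing Heegaard genus is NP-hard. The
plan of using complicated gluings to turn the genus of a splitting
into a combinatorial optimization problem is theirs. They encode a
formula in the pattern in which many pieces are glued together along
closed surfaces. In $S^3$ every closed surface separates, so such a
pattern can only be a tree. We therefore put the whole graph into a
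single piece, the complement of a family of balls, and the main task
is to find a lower bound that sees inside that piece.

The starting point is the idea of \cite{Sc}, which extends a theorem
of Hartshorn \cite{Ha}: a surface that cannot be moved off a surface
of large distance traces out a long path in the curve complex, and it
has to pay for the path with its own topology. In Section
\ref{sect:prelim} we apply this to all the surfaces of a sweep-out.
The resulting alternative is Johnson's distinction between spanning
and splitting \cite{Jo}, which rests on the graphic of \cite{RS}.
Related bounds for bridge surfaces are in \cite{BS} and \cite{To}. We
claim no novelty for that section, but we give proofs, since we need
a version for tangles inside a larger knot.

What is new is the construction in Section \ref{sect:knots} and the
count in Section \ref{sect:cut}. The count does not put the Heegaard
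surface into any standard form, and it does not need strong
irreducibility. It uses only the direction in which each tangle is
passed. It refines the classical bound on tunnel number by the
homology of the double branched cover, and its last step resembles
the bound on the minimum rank of a partially known matrix by a
triangular submatrix (cf.\ \cite{BBJK}).

We do not know whether either decision problem lies in NP, and we
have made no attempt to optimize the constant $1.008$.

\section{Preliminaries and first steps} \label{sect:prelim}

Throughout this section $P$ is a sphere with at least five holes.

\begin{defin}
A simple closed curve in $P$ is {\em trivial} if it bounds a disk,
{\em peripheral} if it is parallel to a component of $\bdd P$, and
{\em essential} otherwise. The distance $d$ between essential curves
is measured in the curve complex, in which disjoint curves are
adjacent. The distance between two sets of curves is the least
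distance between their members.

If a collection of disjoint curves contains no essential curve, each
of its curves cuts off a disk or a collar of a boundary component.
What is left when these are all removed is the {\em main component}
of the complement.
\end{defin}

Suppose $P$ is properly embedded and separating in a compact
orientable $3$-manifold $Z$, and no component of $\bdd P$ is
null-homotopic in $Z$. Fix a collar $P \times [0,1]$ and call the
surfaces $P_s = P \times \{s\}$ its {\em levels}. Let $\V$ and $\W$
be the sets of essential curves that bound disks on the side of $P_0$
and on the side of $P_1$ respectively. Assume that neither set is
empty.

A surface $Q \subset Z$ whose boundary misses the collar is in {\em
general position} if it has finitely many tangencies with the levels,
each a center, a saddle or a birth-death point, and at most two of
them lie on any one level. Let $\kappa(Q)$ be the largest number of
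disjoint, non-parallel, non-contractible simple closed curves in $Q$.
Thus $\kappa$ is $0$ for a disk, $1$ for an annulus or a torus, and
$3g-3$ for a closed surface of genus $g \geq 2$.

\begin{prop} \label{prop:distance}
Suppose $Q \subset Z$ is a properly embedded connected orientable
surface in general position. Suppose $Q$ is disjoint from some curve
of $\V$ lying in $P_0$ and from some curve of $\W$ lying in $P_1$.
Then either
\begin{itemize}
\item some level $P_s$, $0 < s < 1$, is transverse to $Q$ and meets
it in no essential curve, or
\item $d(\V, \W) \leq 2\kappa(Q) + 10$.
\end{itemize}
\end{prop}

\begin{proof}
Suppose the first alternative fails. Choose transverse levels
$s_0 < \dots < s_n$, with $s_0$ near $0$ and $s_n$ near $1$, so that
there is at most one level with tangencies between any two
consecutive ones. Choose an essential curve
$c_i \subset Q \cap P_{s_i}$. By hypothesis $d(c_0, \V) \leq 1$ and
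$d(c_n, \W) \leq 1$.

First, $d(c_i, c_{i+1}) \leq 2$. Indeed, each of the two curves is
isotopic into a neighborhood of one component of the intersection of
$Q$ with the intervening singular level. If the components are
different the curves are disjoint. If they are the same, that
component is a connected graph with at most two vertices of valence
four. It has at most four complementary regions, so one region
contains two holes of $P$. A curve surrounding these two holes is
essential and misses both $c_i$ and $c_{i+1}$.

Next, suppose some curve of $Q \cap P_{s_i}$ is non-trivial in $P$
but bounds a disk in $Q$. Take such a curve that is innermost in $Q$.
It is not peripheral, and the interior of its disk meets $P_{s_i}$
only in trivial curves. These can be removed by disk swaps, so the
curve lies in $\V \cup \W$. Hence $d(c_i, \V \cup \W) \leq 1$.

Let $a$ be the last index with $d(c_a, \V) \leq 1$, and let $b$ be
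the first index $\geq a$ with $d(c_b, \W) \leq 1$. If $b \leq a+1$
then $d(\V,\W) \leq 4$, so assume $b > a+1$. By the previous
paragraph, for $a < i < b$,
\begin{equation} \label{eq:nodisk}
\mbox{a curve of $Q \cap P_{s_i}$ that is contractible in $Q$ is
trivial in $P$.}
\end{equation}
Let $p$ be the last index in $[a+1, b-1]$ with
$d(c_p, c_{a+1}) \leq 1$, and let $q$ be the first index $\geq p$
with $d(c_q, c_{b-1}) \leq 1$.

Suppose $p < i < j < q$ and $c_i, c_j$ cobound an annulus
$A \subset Q$. Consider how $A$ meets the two ends of the slab
$P \times [s_{a+1}, s_{b-1}]$. Curves of intersection that are
contractible in $A$ are trivial in $P$ by (\ref{eq:nodisk}), so the
disks they bound in $A$ can be replaced by disks in the ends of the
slab. If there were a curve of intersection parallel to the core of
$A$, the one nearest $c_i$ would then be homotopic to $c_i$ in the
slab. This would put $c_i$ within distance $1$ of $c_{a+1}$ or
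$c_{b-1}$, contrary to the choice of $p$ and $q$. So there is no such
curve, and $c_i$ is homotopic to $c_j$ in the slab. Hence they are
isotopic in $P$.

The curves $c_i$ with $p < i < q$ are disjoint and non-contractible
in $Q$. So they represent at most $\kappa(Q)$ vertices of the curve
complex, and $d(c_p, c_q) \leq 2\kappa(Q) + 2$. Adding the distances
along $\V, c_a, c_{a+1}, c_p, c_q, c_{b-1}, c_b, \W$ gives
$$d(\V,\W) \leq 1 + 2 + 1 + (2\kappa(Q)+2) + 1 + 2 + 1. \qedhere$$
\end{proof}

A disk in the interior of $Z$ can be shrunk by an ambient isotopy
into an arbitrarily small ball. So the disjointness hypothesis can
always be arranged, and we get:

\begin{cor} \label{cor:pushoff}
Suppose $Q \subset Z$ is a properly embedded connected orientable
surface, $\bdd Q$ misses the collar, and
$d(\V,\W) > 2\kappa(Q) + 10$. Then $Q$ can be isotoped so that it
meets $P$ transversally and in no essential curve. The isotopy is
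supported near the union of the collar and one compressing disk on
each side.
\end{cor}

Now let $Z = E(K)$. A genus $g$ Heegaard splitting of $E(K)$ gives a
{\em sweep-out} $f \colon E(K) \to [0,1]$. Here $f^{-1}(0)$ is a
spine of the handlebody, $f^{-1}(1)$ is the union of $\bdd E(K)$ and
the tunnels, and each $\Sigma_t = f^{-1}(t)$, $0<t<1$, is a copy of
the Heegaard surface.

\begin{defin}
Suppose $P_s$ is transverse to $\Sigma_t$ and meets it in no
essential curve. Then $P_s$ is {\em below} $\Sigma_t$ if $f < t$ on
the main component of $P_s - \Sigma_t$, and {\em above} $\Sigma_t$ if
$f > t$ there.
\end{defin}

\begin{lemma} \label{lemma:span}
Suppose $d(\V, \W) > 6g + 10$. After an isotopy of $f$, supported as
in Corollary \ref{cor:pushoff}, there is a $t$ so that one level of
the collar is below $\Sigma_t$ and another is above $\Sigma_t$.
\end{lemma}

\begin{proof}
Take two parallel compressing disks for $P_0$ on the $\V$ side and
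two for $P_1$ on the $\W$ side. Shrink the four disks until the
ranges of $f$ on them are disjoint, and regard this as an isotopy of
$f$. Now every $\Sigma_t$ misses a curve of $\V$ in $P_0$ and a curve
of $\W$ in $P_1$. After a further small perturbation the spines are
transverse to $P_{1/2}$, and every $\Sigma_t$ is in general position.
The latter is the usual genericity of the graphic (\cite{RS},
\cite{KS}).

Call $t$ {\em low} if some level $P_s$, $0<s<1$, is above $\Sigma_t$,
and {\em high} if some such level is below $\Sigma_t$. Both
conditions are open. For $t$ near $0$, $\Sigma_t$ meets $P_{1/2}$ in
small circles around points of the spine, so $t$ is low. For $t$ near
$1$ it meets $P_{1/2}$ in small circles and peripheral curves, and
$t$ is high. Since $\kappa(\Sigma_t) \leq 3g$, Proposition
\ref{prop:distance} shows that every $t \in (0,1)$ is low or high.
The interval is connected, so some $t$ is both.
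\end{proof}

Finally we need a supply of large distance in polynomial size. Let
$\sigma_1, \dots, \sigma_{2m-1}$ be the usual generators of the braid
group on $2m$ strands. Consider a braid that is a product of $2r-1$
{\em rows}. The first, third, \dots\ rows are products of powers of
$\sigma_2, \sigma_4, \dots, \sigma_{2m-2}$, and the other rows are
products of powers of $\sigma_1, \sigma_3, \dots, \sigma_{2m-1}$. Its
{\em plat closure} is obtained by joining positions $2i-1$ and $2i$
by a cap, for each $i$, both at the top and at the bottom.

\begin{thm}[Johnson--Moriah \cite{JM}] \label{thm:JM}
Suppose $m \geq 3$ and all the exponents have absolute value at least
$3$. Then in the horizontal bridge sphere of the plat closure, the
distance between the curves that compress above and the curves that
compress below is $\lceil r/(m-2) \rceil$.
\end{thm}

\section{Knots built from graphs} \label{sect:knots}

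\begin{defin}
A graph $\Gamma$ with vertices $1, \dots, n$, $n \geq 3$, is {\em
admissible} if it has no loops, all its degrees are even, and it
contains the cycle $1, 2, \dots, n, 1$. Multiple edges are allowed.
If $\Gamma$ has $\ell$ edges, put $\Phi = 4\ell - \mc(\Gamma)$.
\end{defin}

Note that $n \leq \ell$ and $3\ell \leq \Phi \leq 4\ell$. Fix an
admissible $\Gamma$ and an integer $k \geq 1$, and put
$$w = 2k+3, \qquad G = 4(k+3)\ell, \qquad D = 6G + 11.$$

\medskip

{\bf The tangles.} For $m \geq 3$ take a braid as in Theorem
\ref{thm:JM} with $r = mD$. Give it exponents $6$ in the odd rows and
$-6$ in the even rows, with one exception: in the first row
$\sigma_{2m-2}$ has exponent $7$. Attach all $m$ caps at the bottom,
but at the top attach only the cap that joins positions $2m-1$ and
$2m$. The result is a tangle $T_m$ in a ball $B$, with $2m-2$
endpoints in a row on the top of $B$. It has $m$ minima and one
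maximum. The braid induces the transposition of $2m-2$ and $2m-1$. It
follows that $T_m$ has no closed component and joins endpoint $2i-1$
to endpoint $2i$ for each $i$.

Let $V \subset B$ be a ball that contains the braid and the bottom
caps, and whose boundary meets the tangle in a row of $2m$ points
just above the braid. The tangle in $V$ is trivial. The shell $B - V$
contains $2m-2$ vertical arcs and the top cap. Let $P$ be the
punctured sphere $\bdd V$, with a collar whose level $P_0$ is on the
inside. Let $\V$ and $\W$ be the sets of essential curves that
compress, in the complement of the tangle, in $V$ and in the shell.
Attaching the remaining top caps outside $B$ produces the plat
closure, and can only enlarge $\W$. So by Theorem \ref{thm:JM},
\begin{equation} \label{eq:far}
d(\V, \W) \geq D.
\end{equation}

\medskip

{\bf The knot.} Draw $\Gamma$ in a vertical plane, with vertex $i$ at
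height $i$ and with each edge monotone in height. Resolve the
crossings in any way, so that $\Gamma \subset S^3$. Subdivide each
edge into three, and call the new graph $\Gamma'$. It has $3\ell$
edges and $n + 2\ell \leq \Phi$ vertices. Choose an Euler circuit of
$\Gamma'$. It orients each edge from a {\em tail} to a {\em head},
and at each vertex it pairs every incoming edge with an outgoing
edge.

Replace each edge of $\Gamma'$ by a {\em bundle} of $w$ parallel
strands that lie side by side on a ribbon and are numbered
$1, \dots, w$. Replace each vertex $v$, of degree $\delta$, by a ball
$B_v$ containing $T_m$, where $2m - 2 = \delta w$. Attach the ribbons
along the row of endpoints in this order: an incoming bundle, the
outgoing bundle paired with it, the next incoming bundle, and so on.
Within each bundle the strands are attached in increasing order. Call
the result $K = K(\Gamma, k)$, and write $V_v$ and $P^v$ for the
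copies of $V$ and $P$ in $B_v$.

Since $w$ is odd, the strands of each bundle are joined as follows.
\begin{itemize}
\item At the head, strand $i$ is joined to strand $i+1$ for each odd
$i < w$.
\item At the tail, strand $i$ is joined to strand $i+1$ for each even
$i$.
\item At the head, strand $w$ is joined to strand $1$ of the next
bundle in the circuit.
\end{itemize}
So $K$ zigzags through each bundle in turn, and is a knot. The
drawing of $\Gamma$, the reordering of the ribbons at each vertex and
the braids all need only polynomially many crossings. So a diagram of
$K$ can be written down in time polynomial in $\ell$ and $k$.

\begin{lemma} \label{lemma:upper}
$b(K) \leq (k+3)\Phi \leq G$.
\end{lemma}

\begin{proof}
Take a maximum cut of $\Gamma$, and call the vertices of its two
colors {\em sources} and {\em sinks}. Isotope $\Gamma$ near each
vertex so that all edges leave a source upwards and leave a sink
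downwards. An edge acquires one critical point if its lower end is a
sink, and one if its upper end is a source. So a cut edge now has $0$
or $2$ critical points and an uncut edge has $1$. Add cancelling
pairs until every cut edge has $2$ and every uncut edge has $3$. On
each edge slide the two subdividing vertices to two of the critical
points. Now every vertex of $\Gamma'$ is a source or a sink, and
there remain $\ell - \mc(\Gamma)$ critical points in the interiors of
edges.

Carry $K$ along with this isotopy. Any twisting of a bundle can be
placed where its edge is monotone, so each remaining critical point
of an edge contributes $w$ critical points to $K$. At a source, the
tangle differs from the standard picture of $T_m$ by a homeomorphism
of the boundary sphere that preserves the set of endpoints. Such a
homeomorphism is realized by a braid just above the ball, and this
adds no critical points. The same holds at a sink, upside down. So a
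vertex of degree $\delta$ contributes $m + 1 = \delta w/2 + 2$
critical points. The total is
$$3\ell w + 2(n+2\ell) + w(\ell - \mc(\Gamma)) \leq (w+2)\Phi,$$
and half of these are maxima.
\end{proof}

\begin{lemma} \label{lemma:incomp}
Each punctured sphere $\bdd B_v \cap E(K)$ is incompressible in
$E(K)$. Consequently the essential curves of $P^v$ that compress in
$E(K)$ to the inside and to the outside are exactly those in $\V$ and
in $\W$.
\end{lemma}

\begin{proof}
By an innermost disk argument it suffices to consider a disk
$Q \subset E(K)$ whose boundary lies on $\bdd B_v$ and whose interior
misses all the spheres $\bdd B_u$.

Suppose $Q$ lies outside the balls. It divides the complement of
$B_v$ in two. Since $\Gamma$ is Hamiltonian, $\Gamma' - v$ is
connected, so all the other balls lie on one side of $Q$. Every
strand leaving $B_v$ runs to one of them. So all the punctures of
$\bdd B_v$ lie on one side of $\bdd Q$, and $\bdd Q$ is trivial.

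Suppose $Q \subset B_v$. By (\ref{eq:far}) and Corollary
\ref{cor:pushoff}, applied in $B_v \cap E(K)$, we may assume that $Q$
meets $P^v$ in no essential curve. A peripheral curve is a meridian
of $K$ and cannot lie on a disk in $E(K)$. Trivial curves can be
removed. So $Q$ lies in the shell. If the top cap is ignored the
shell is a product, so again $\bdd Q$ is trivial.

For the last statement, a compressing disk for $P^v$ can now be made
disjoint from $\bdd B_v$.
\end{proof}

\section{Any tunnel system determines a cut} \label{sect:cut}

\begin{thm} \label{thm:lower}
For $K = K(\Gamma,k)$ we have $t(K) \geq k\Phi$.
\end{thm}

\begin{proof}
Let $f$ be the sweep-out of a Heegaard splitting of $E(K)$ of genus
$g = t(K) + 1$. By Lemma \ref{lemma:upper}, $g \leq G$. So by
(\ref{eq:far}) and Lemma \ref{lemma:incomp}, Lemma \ref{lemma:span}
applies to each $P^v$. The isotopies are supported in the disjoint
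balls $B_v$, so they can all be made at once. For each vertex $v$ of
$\Gamma'$ we obtain a number $t_v$ and two levels of the collar of
$P^v$, an {\em inner} one and an {\em outer} one. One of them is
below $\Sigma_{t_v}$ and the other is above it. Call $v$ a {\em
source} if the inner level is the one below, and a {\em sink}
otherwise.

Call an edge of $\Gamma'$ {\em uncut} if its ends have the same type.
At least $\ell - \mc(\Gamma)$ edges of $\Gamma$ have ends of the same
type. Each of these is a path of length three in $\Gamma'$, and so
contains an uncut edge. Hence
\begin{equation} \label{eq:count}
\#\{\mbox{edges of } \Gamma'\} + \#\{\mbox{uncut edges of } \Gamma'\}
\geq \Phi.
\end{equation}

Let $M$ be the double cover of $S^3$ branched along $K$, with
covering involution $\tau$. All homology will have coefficients in
$\F$. For $0 < t < 1$ let $A_t \subset M$ be the preimage of the
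handlebody $f^{-1}[0,t]$. The handlebody carries $\pi_1(E(K))$, so
$A_t$ is connected and $\dim H_1(A_t) = 2g-1$. The subspace fixed by
$\tau$ has dimension $g$, by transfer. So the subspace $H^-$ on which
$\tau = -1$ has dimension $g - 1 = t(K)$. The inclusions among the
$A_t$ are homotopy equivalences, so $H^-$ does not depend on $t$. We
will find $k\Phi$ independent elements of $H^-$.

\medskip

Fix an edge $e$ of $\Gamma'$ with tail $u$ and head $v$. Take a disk
transverse to its bundle that meets strands $1, \dots, 2k+1$ and no
others, and run it along the bundle. Continue at both ends, through
the shells and the collars, as far as the levels $P^u_0$ and $P^v_0$.
The preimage in $M$ of the resulting tube is a product
$S_e \times J$, where $S_e$ is a surface of genus $k$ and $J$ is an
interval. Think of the tail as the left end of $J$. The tubes of
different edges are disjoint.

For $1 \leq i \leq 2k$, the arc that crosses the ribbon from strand
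$i$ to strand $i+1$ is covered by a circle $c_i \subset S_e$. These
circles form a chain: $c_i \cdot c_{i+1} = \pm 1$, and other pairs
are disjoint. Call $c_i$ {\em odd} or {\em even} according to the
parity of $i$. The $k \times k$ matrix of intersection numbers of the
odd circles with the even circles is triangular with diagonal entries
$\pm 1$, so it is invertible.

\medskip

{\bf Claim 1:} At the left end of the tube each even circle is
null-homologous in the preimage of the ball bounded by $P^u_0$. At
the right end each odd circle is null-homologous in the preimage of
the ball bounded by $P^v_0$.

{\bf Proof of claim:} In the tangle $T_m$, let $a_j$ be the circle in
the closed surface covering $\bdd V$ that covers the arc from
position $j$ to position $j+1$. The generator $\sigma_j$ lifts to a
Dehn twist along $a_j$, and the cube of a Dehn twist acts trivially
on homology mod $3$. So our braid acts on homology as
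$\sigma_{2m-2}$ does. In particular it fixes the class of $a_j$ for
$j \leq 2m-4$. Below the braid, each $a_j$ with $j$ odd bounds a disk
that covers the bridge disk of a bottom cap. So for odd
$j \leq 2m-4$, the circle $a_j$ above the braid is null-homologous in
the preimage of $V$.

The circles in the claim are of this kind. They have $j$ odd by the
order in which the bundles were attached, and they have $j \leq 2m-4$
because the last two strands of each bundle were left out. This
proves the claim.

\medskip

In particular all the circles $c_i \times \{x\}$, $x \in J$, are
null-homologous in $M$. Disjoint null-homologous $1$-cycles have a
linking number $\lk \in \F$, obtained by intersecting one of them
with any $2$-chain bounded by the other. By Claim 1, an even circle
bounds a chain that runs to the left along its tube and is then
capped off beyond the end of the tube. An odd circle bounds a similar
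chain that runs to the right. So circles in different tubes have
linking number zero. For two circles in the same tube, at points
$x < y$ of $J$,
\begin{equation} \label{eq:link}
\lk(c_i \times \{x\},\, c_j \times \{y\}) =
\begin{cases}
\pm\, c_i \cdot c_j & \mbox{if $i$ is odd and $j$ is even,} \\
0 & \mbox{otherwise,}
\end{cases}
\end{equation}
where the sign does not depend on $i$ and $j$.

From left to right the tube of $e$ crosses the inner level of $u$,
the outer level of $u$, the outer level of $v$ and the inner level of
$v$. In these four levels take, respectively,
$$O_1 = \mbox{odd circles}, \quad E_2 = \mbox{even circles}, \quad
O_3 = \mbox{odd circles}, \quad E_4 = \mbox{even circles}.$$
Call $(O_1, E_2)$ the {\em tail pair} of $e$ and $(O_3, E_4)$ its
{\em head pair}. Select both pairs if $e$ is uncut, and only the tail
pair otherwise. By (\ref{eq:count}), at least $\Phi$ pairs are
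selected in all.

For a selected pair $p$ at a vertex $v$, put $t_p = t_v$. Let $X_p$
be the family of the pair that lies in the level below
$\Sigma_{t_p}$, and let $Y_p$ be the family that lies in the level
above it.

\medskip

{\bf Claim 2:} The matrix $\lk(X_p, Y_p)$ is invertible, and
$\lk(X_p, Y_q) = 0$ for distinct selected pairs $p, q$.

{\bf Proof of claim:} The first statement is immediate from
(\ref{eq:link}). For the second we need only consider the two pairs
of an uncut edge. If both ends are sources then the $X$'s are
$O_1, E_4$ and the $Y$'s are $E_2, O_3$. If both are sinks it is the
other way around. Either way the linking numbers in question are
$\lk(O_1, O_3)$ and $\lk(E_2, E_4)$, and these vanish by
(\ref{eq:link}). This proves the claim.

\medskip

Each of the chosen levels is covered by a closed surface $L$ in $M$,
and $\tau = -1$ on $H_1(L)$. The complement in $L$ of the preimage of
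the main component is a union of disks. So any class in $H_1(L)$ is
represented by a cycle $z$ in that preimage, and therefore also by
the anti-invariant cycle $(z - \tau z)/2$. Replace every circle of
every $X_p$ and $Y_p$ by such a cycle in its own surface $L$. No
$X$'s share a level with any $Y$'s, so Claim 2 is unaffected. Now the
cycles of $X_p$ lie in $A_{t_p}$ and represent elements of $H^-$,
while the cycles of $Y_p$ are disjoint from $A_{t_p}$.

Suppose there is a non-trivial relation $\sum_p z_p = 0$ in $H^-$,
where $z_p$ is a linear combination of the cycles in $X_p$. Among the
pairs whose coefficients are not all zero, choose $q$ with $t_q$
largest. The cycle $\sum_p z_p$ lies in $A_{t_q}$ and bounds there.
So it has linking number zero with every cycle in $Y_q$. By Claim 2
these linking numbers are those of $z_q$ alone, and they are not all
zero. This contradiction shows that the cycles of all the $X_p$ are
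independent in $H^-$. There are at least $k\Phi$ of them, so
$t(K) = \dim H^- \geq k\Phi$.
\end{proof}

\section{The knots are hyperbolic, and the problems are hard}

Let $C$ be the complement in $S^3$ of the interiors of the balls
$V_v$. It meets $K$ in the strands of the bundles, extended through
the shells, and in one top cap for each vertex.

\begin{lemma} \label{lemma:center}
$C \cap E(K)$ contains no incompressible torus.
\end{lemma}

\begin{proof}
First, the exterior $E(\Gamma)$ of the graph is a handlebody. The
path $1, 2, \dots, n$ is monotone in height. Slide both ends of every
other edge up this path to the top vertex, and then retract the path.
This does not change the exterior, and it turns each of those edges
into a loop with a single minimum. So $E(\Gamma)$ is the exterior of
a trivial tangle.

The manifold $C \cap E(K)$ is built from $E(\Gamma)$ in two steps.
For each edge of $\Gamma'$, attach a copy of (disk with $w$ holes)
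$\times\, I$ along a meridional annulus of the edge. Then attach one
$1$-handle for each top cap. An incompressible torus can be isotoped
off the $1$-handles. The annuli are incompressible, since every edge
lies in a cycle, so the torus can be made to meet them only in core
curves. It then meets each of the products in incompressible annuli,
and these are parallel into the attaching annulus. So the torus can
be isotoped into $E(\Gamma)$ or into one of the products. All of
these are handlebodies, a contradiction.
\end{proof}

\begin{prop} \label{prop:hyperbolic}
The knot $K(\Gamma,k)$ is hyperbolic.
\end{prop}

\begin{proof}
By Theorem \ref{thm:lower}, $t(K) \geq 2$, so $K$ is neither trivial
nor a torus knot. By Thurston's theorem \cite{Th} it suffices to show
that $E(K)$ contains no essential torus.

\medskip

{\bf Claim:} $K$ is prime.

{\bf Proof of claim:} Suppose $Q$ is a decomposing sphere, that is, a
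sphere meeting $K$ twice with a knotted arc on each side. Slide its
two punctures along $K$ until they lie outside the balls $B_v$. By
Corollary \ref{cor:pushoff} we may assume that $Q$ meets no $P^v$ in
an essential curve. Among decomposing spheres with this property,
choose one that meets the $P^v$ in the fewest curves.

If there are any curves of intersection, an innermost one bounds a
disk in some $\bdd V_v$ that meets $K$ at most once. Surgery on $Q$
along this disk gives two spheres. One of them is a decomposing
sphere with fewer curves of intersection, a contradiction. So $Q$
misses every $\bdd V_v$.

Now $Q$ does not lie in any $V_v$, since a trivial tangle has no
local knot. So $Q \subset C$. It cannot separate two of the balls
$V_v$, for it would then separate two adjacent ones, and these are
joined by $w > 2$ strands. So $Q$ bounds a ball in $C$ that contains
a knotted subarc of one arc of $K \cap C$. But each arc of $K \cap C$
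is part of an unknot that lies in $(K \cap C) \cup \bdd C$. For a top
cap, close it up by an arc in $\bdd V_v$. For a strand of a bundle,
use a neighboring strand and the two short arcs across the ribbon.
The unknot has no knotted summand, and this proves the claim.

\medskip

Suppose $T \subset E(K)$ is an essential torus. By Corollary
\ref{cor:pushoff} we may assume that $T$ meets no $P^v$ in an
essential curve, and trivial curves can be removed by an isotopy. If
a peripheral curve remained, an innermost one would bound a disk that
meets $K$ once and has interior disjoint from $T$. Surgery along this
disk would turn $T$ into a sphere meeting $K$ twice. Since $T$ is
neither compressible nor boundary parallel, it would be a decomposing
sphere, contrary to the Claim. So $T$ lies in one of the handlebodies
$V_v \cap E(K)$ or in $C \cap E(K)$. The first is impossible, and the
second contradicts Lemma \ref{lemma:center}.
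\end{proof}

Lemma \ref{lemma:upper}, Theorem \ref{thm:lower} and Proposition
\ref{prop:hyperbolic} together give the topological statement of the
introduction. To finish we need two facts about maximum cuts, in
graphs that may have multiple edges. Deciding whether
$\mc(H) \geq c$ is NP-complete \cite{GJS}. For every $\epsilon > 0$
it is NP-hard to approximate the number $\mc(H)$ within a factor of
$17/16 - \epsilon$ (\cite{Has}, using the gadgets of \cite{TSSW}).

\begin{thm} \label{thm:main}
The following problems are NP-hard, even when the input is restricted
to diagrams of hyperbolic knots $K \subset S^3$.
\begin{enumerate}
\item Given $K$ and $N$, decide whether $b(K) \leq N$.
\item Given $K$ and $N$, decide whether $t(K) \leq N$.
\item Given $K$, find a number between $b(K)$ and $1.008\, b(K)$.
\item Given $K$, find a number between $t(K)$ and $1.008\, t(K)$.
\end{enumerate}
\end{thm}

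\begin{proof}
Let $H$ be a loopless graph with $n \geq 3$ vertices and at least one
edge. Put $q = 1000(n+2)$. Form $\Gamma$ by replacing each edge of
$H$ with $q$ parallel edges and then adding the cycle
$1, 2, \dots, n, 1$. Then $\Gamma$ is admissible, and
\begin{equation} \label{eq:cuts}
q \mc(H) \leq \mc(\Gamma) \leq q \mc(H) + n.
\end{equation}
Let $\ell$ be the number of edges of $\Gamma$. Put $k = 12\ell + 1$
and $K = K(\Gamma, k)$. A diagram of this hyperbolic knot can be
produced from $H$ in polynomial time. Since $3\Phi < k$, Lemma
\ref{lemma:upper} and Theorem \ref{thm:lower} give
\begin{equation} \label{eq:sandwich}
k\Phi \leq t(K) < b(K) < k(\Phi + 1).
\end{equation}

By (\ref{eq:cuts}), $\mc(H) \geq c$ if and only if
$\mc(\Gamma) \geq qc$, that is, if and only if
$\Phi \leq 4\ell - qc$. Put $N = k(4\ell - qc + 1) - 1$. By
(\ref{eq:sandwich}) the last condition is equivalent to
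$b(K) \leq N$, and also to $t(K) \leq N$. This proves that (1) and
(2) are NP-hard.

Now suppose $\beta$ is a solution to (3) or (4), and put
$\gamma = 4\ell - \beta/k$. By (\ref{eq:sandwich}),
$\Phi \leq \beta/k \leq 1.008(\Phi+1)$. Every loopless graph has a
cut containing at least half its edges, so
$\Phi \leq 7 \mc(\Gamma)$. Hence
$$\mc(\Gamma) \;\geq\; \gamma \;\geq\; \mc(\Gamma) - 0.008\,\Phi - 2
\;\geq\; 0.944 \mc(\Gamma) - 2.$$
By (\ref{eq:cuts}), and since $\mc(H) \geq 1$,
$$\mc(H) \;\geq\; \frac{\gamma - n}{q} \;\geq\;
0.944 \mc(H) - 0.001 \;\geq\; 0.943 \mc(H).$$
As $0.943 > 16/17$, this is an approximation to $\mc(H)$ that is
NP-hard to find. So (3) and (4) are NP-hard.
\end{proof}

\end{document}
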